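\documentclass[11pt,reqno]{amsproc}

\title[]{Interior Electroneutrality Far from Equilibrium in Nernst-Planck-Navier-Stokes Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\pa}{\partial}
\newcommand{\la}{\label}
\newcommand{\fr}{\frac}
\newcommand{\na}{\nabla}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\D}{\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ti}{\tilde}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\begin{document}

\begin{abstract}
We study the Nernst-Planck-Navier-Stokes system for two oppositely charged species with arbitrary diffusivities, in smooth bounded domains in two and three dimensions, when the Debye length $\sqrt\ep$ is small. For arbitrary Dirichlet boundary data and large initial data, we prove that the charge density $\rho$ is $O(\ep)$ on compact subsets, uniformly in time after a waiting time independent of $\ep$. This rate is optimal, and we compute the long time limit of $\rho/\ep$. We also prove that for small $\ep$ there is a unique steady state, which attracts all solutions at an exponential rate independent of $\ep$. For blocking and uniform selective boundary conditions in two dimensions, we show that interior electroneutrality is uniform in time when the initial energy is bounded.
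\end{abstract}

\maketitle

\section{Introduction}
An electrolyte is expected to be neutral at many Debye lengths from its boundary, whether or not it carries a current. We prove a sharp form of this statement for the Nernst-Planck-Navier-Stokes (NPNS) system. Let $\Omega\subset\mathbb R^d$, $d=2,3$, be bounded, connected and smooth. The concentrations $c_1,c_2\ge0$ of two species with valences $z_1=1$, $z_2=-1$ solve
\be
\pa_tc_i+u\cdot\na c_i=D_i\div(\na c_i+z_ic_i\na\Phi),\qquad i=1,2,
\la{np}
\ee
the electrical potential solves
\be
-\ep\D\Phi=\rho=c_1-c_2,
\la{poisson}
\ee
and the fluid velocity solves
\be
\pa_tu+u\cdot\na u-\nu\D u+\na p=-K\rho\na\Phi,\qquad \div u=0.
\la{ns}
\ee
The constants $D_1,D_2,\nu,K>0$ are fixed, and $\lambda=\sqrt\ep\le1$ is the rescaled Debye length. In terms of the electrochemical potentials $\mu_i=\log c_i+z_i\Phi$ and the total concentration $\sigma=c_1+c_2$, the electrical force is given by
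\be
\rho\na\Phi=c_1\na\mu_1+c_2\na\mu_2-\na\sigma.
\la{force}
\ee

On $\pa\Omega$ we always impose $u=0$ and $\Phi=W$, with $W$ smooth and time independent. For the concentrations, our main concern is the Dirichlet problem
\be
(\textbf{DI})\qquad {c_i}_{|\pa\Omega}=\gamma_i,\qquad i=1,2,
\ee
where $\gamma_i>0$ are arbitrary smooth functions of $x$. We also consider blocking and uniform selective conditions,
\begin{align}
(\textbf{BL})&\qquad \pa_n{\mu_i}_{|\pa\Omega}=0,\\
(\textbf{US})&\qquad {\mu_i}_{|S_i}=\bar\mu_i,\qquad \pa_n{\mu_i}_{|\pa\Omega\setminus S_i}=0,
\end{align}
where $S_i\subset\pa\Omega$ and the $\bar\mu_i$ are constants. Under (\textbf{BL}) and (\textbf{US}) the free energy decreases and steady states carry no current. Both properties fail in general under (\textbf{DI}).

Constantin, Ignatova and Lee \cite{EN} proved that
\be
\lim_{\ep\to0}\lim_{t\to\infty}\sup_{x\in\Omega'}|\rho(x,t)|=0,\qquad \Omega'\Subset\Omega,
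\la{old}
\ee
for (\textbf{BL}) and (\textbf{US}), with large data in 2D and near equilibrium in 3D. Their proof combines convergence to a Boltzmann state \cite{ci} with a study of Poisson-Boltzmann equations. Exponential interior decay for such equations is obtained in \cite{ll}, and $\ep$-independent asymptotic rates of relaxation to Boltzmann states in \cite{abdo}. The quasineutral limit on bounded time intervals is studied in \cite{glms,jp} without fluid, and in \cite{zz} for NPNS with electroneutral boundary values and well prepared data.

Less is known for (\textbf{DI}). Global regularity (in 3D, with Stokes flow) is proved in \cite{cil}, bounds on $c_i$ independent of $\ep$ in \cite{EN,NPS}, and existence of steady states in \cite{NPS}. Global stability is known for weak currents \cite{NPS,lee2}. The closest result to ours is that of Lee \cite{lee}. For Stokes flow, he constructed a global attractor and showed that time averages of $\|\rho\|_{L^2}^2$ are $O(\ep^{1/3})$ after a time depending on $\ep$. He notes there that for general Dirichlet data one does not expect \eqref{old} to hold, nor the attractor to be a single point.

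We show that both are true for small $\ep$, and that \eqref{old} can be strengthened considerably. Our main result, Theorem~\ref{main}, states that for arbitrary (\textbf{DI}) data, and initial concentrations bounded above and away from zero,
\be
\sup_{t\ge T}\sup_{x\in\Omega'}|\rho(x,t)|\le C\ep,\qquad\quad \sup_{t\ge T}\|\rho(t)\|_{L^2(\Omega)}^2\le C\ep^{1/2},
\la{new}
\ee
with $C$ and $T$ independent of $\ep$. The initial data need not be small or neutral. In 2D, $T$ is any positive number. In 3D, $u$ is any Leray-Hopf solution and $T$ depends on the size of the data. Both exponents are optimal. In fact (Theorem~\ref{profile}), for all bounded nonnegative initial concentrations,
\be
\lim_{\ep\to0}\lim_{t\to\infty}\fr{\rho(x,t)}{\ep}=\fr{\na w_0\cdot\na\Phi_0}{w_0}
\ee
locally uniformly in $\Omega$, where $w_0$ and $\Phi_0$ solve two linear Dirichlet problems. The limit in time exists because, for $\ep\le\ep_0$, there is a unique steady state and it attracts every solution exponentially (Theorem~\ref{stable}). The threshold $\ep_0$ depends on the boundary data and the parameters, so there is no conflict with the instabilities found when the voltage is raised at fixed Debye length \cite{rz}. Finally, for (\textbf{BL}) and (\textbf{US}) in 2D, we show that the limit in time in \eqref{old} can be replaced by a supremum over $t\ge T>0$, provided the initial energy is bounded (Theorem~\ref{blus}).

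The proofs rest on the classical ambipolar variable \cite{rubibook},
\be
s=\fr{D_2c_1+D_1c_2}{D_1+D_2},\qquad D=\fr{2D_1D_2}{D_1+D_2},\qquad\beta=\fr{D_1-D_2}{D_1+D_2},
\ee
which satisfies
\be
\pa_ts+u\cdot\na s-D\D s=\fr D2\div(\beta\na\rho+\rho\na\Phi).
\la{salt}
\ee
For small $\ep$ the system is almost triangular: the fluid is almost unforced, $s$ is almost a passive scalar, and $s$ determines the field. In Sections~\ref{steady} and \ref{stab} we turn this into a Lyapunov functional, by adding two heavily weighted terms to a relative entropy of the kind used in \cite{ci,NPS}. In Section~\ref{local} we apply De Giorgi's method to the two concentrations together, and obtain a local estimate valid for any boundary conditions. In Section~\ref{unif} we bound the field at every time, using a modulated energy in the spirit of \cite{brenier} on time intervals of length comparable to $\ep$, and deduce \eqref{new}.

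Some questions remain open. For (\textbf{BL}) and (\textbf{US}) we obtain only a small power of $\ep$, and we do not treat initial data of unbounded energy, which are allowed in \eqref{old}. We also do not treat mixed boundary conditions out of equilibrium, or more than two species.

We write $\|\cdot\|$ for the $L^2(\Omega)$ norm and $\|\cdot\|_p$ for the $L^p(\Omega)$ norm. Constants $C,\kappa>0$ are independent of $\ep$ and may change from line to line. By a \emph{solution} with (\textbf{DI}) we mean a global weak solution such that, on bounded time intervals, $c_i\ge0$ is bounded and belongs to $L^2_tH^1_x\cap C_tL^2_x$, and $u$ is a Leray-Hopf solution of \eqref{ns} satisfying the energy inequality from time $0$ and from almost every later time. Then $\pa_tc_i\in L^2_tH^{-1}_x$, which justifies the chain rules used below. Differential inequalities are understood in the sense of distributions, and pointwise bounds almost everywhere.

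\section{Maximum Principle and Steady States}\la{steady}

Let $f\in C^{1,1}_{loc}[0,\infty)$ be convex and let $g(c)=cf'(c)-f(c)$, so that $g'=cf''\ge0$. We write $[f]=f(c_1)-f(c_2)$, and similarly for $g$. Multiplying \eqref{np} by $D_i^{-1}\phi f'(c_i)$, where $\phi\ge0$ is a smooth cutoff, and using \eqref{poisson}, we get
\be
\begin{aligned}
&\fr{d}{dt}\sum_i\fr1{D_i}\int\phi f(c_i)+\sum_i\int\phi f''(c_i)|\na c_i|^2+\fr1\ep\int\phi\,\rho\,[g]\\
&\qquad=\sum_i\int f(c_i)\Big(\fr{\pa_t\phi+u\cdot\na\phi}{D_i}+\D\phi\Big)-\int[f]\,\na\Phi\cdot\na\phi .
\end{aligned}
\la{convex}
\ee
Note that $\rho[g]\ge0$. Let $\underline\gamma$ and $\overline\gamma$ be the minimum and the maximum of the boundary values of both species. The next lemma is due to \cite{EN,NPS} for smooth solutions.

\begin{lem}\la{mp}
Consider a solution with (\textbf{DI}), and let $0<m\le\underline\gamma$, $M\ge\overline\gamma$. If $m\le c_i\le M$ for $i=1,2$ at $t=0$, then the same holds for all $t$. Every solution satisfies $\underline\gamma/2\le c_i\le2\overline\gamma$ for large $t$. Steady solutions satisfy $\underline\gamma\le c_i\le\overline\gamma$.
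\end{lem}
\begin{proof}
Take $f(c)=\operatorname{dist}(c,[m,M])^p$ with $p\ge2$. Since $f$ and $f'$ vanish at the boundary values, \eqref{convex} holds with $\phi=1$. With $y_i=\operatorname{dist}(c_i,[m,M])$, it gives
\[
\fr d{dt}\sum_iD_i^{-1}\|y_i\|_p^p+2\sum_i\|\na y_i^{p/2}\|^2\le0 .
\]
The case $p=2$ proves the first and third claims. The Nash-Moser iteration of these inequalities gives $\|y_i(t)\|_\infty\le Ct^{-d/4}(\|y_1(0)\|+\|y_2(0)\|)$, which proves the second.
\end{proof}

We use the variables
\be
w=\sqrt{c_1c_2},\qquad\theta=\tfrac12\log(c_1/c_2),\qquad\psi=\tfrac12(\mu_1-\mu_2),
\ee
in which $\rho=2w\sinh\theta$, $\Phi=\psi-\theta$ and $\log w=\fr12(\mu_1+\mu_2)$. By \cite[Theorem 1]{NPS}, for every $\ep>0$ and all (\textbf{DI}) data there is a smooth steady solution $(c_1^*,c_2^*,\Phi^*,u^*)$ with $c_i^*\ge0$. It has boundary layers of amplitude one unless $\gamma_1=\gamma_2$. We control them by inequalities of Hardy type.

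\begin{prop}\la{ss}
There is $\alpha>0$ such that, for small $\ep$, every such steady solution satisfies
\be
\|\mu_i^*\|_{H^1}+\|\mu_i^*\|_{C^\alpha(\bar\Omega)}+\|u^*\|_{H^2}+\lambda\|\na\Phi^*\|_\infty\le C,\qquad \|\rho^*\|+\|\na u^*\|\le C\lambda^{1/2}.
\la{ssb}
\ee
For $f\in H^1_0(\Omega)$ and $\delta>0$,
\begin{gather}
\|f\na\mu_i^*\|\le\delta\|\na f\|+C_\delta\|f\|,\la{form}\\
\|f\na c_i^*\|+\|f\na\Phi^*\|+\lambda^{-1}\|f\rho^*\|\le C\|\na f\|,\la{hardy}
\end{gather}
and for $f\in H^1(\Omega)$,
\be
\|f\rho^*\|+\lambda\|f\na\Phi^*\|\le C\big(\lambda\|f\|\|f\|_{H^1}\big)^{1/2}+C\lambda\|f\|_{H^1}.
\la{trace}
\ee
\end{prop}

\begin{proof}
We drop the stars. By Lemma~\ref{mp}, $\underline\gamma\le c_i\le\overline\gamma$, and
\be
\div(D_ic_i\na\mu_i-c_iu)=0.
\la{ssmu}
\ee

\step1 We prove the first bound in \eqref{ssb}. Let $\hat\mu_i$ be a smooth extension of $\log\gamma_i+z_iW$. Testing \eqref{ssmu} with $\mu_i-\hat\mu_i$ and \eqref{ns} with $u/K$, and using \eqref{force}, we find
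\[
\sum_iD_i\int c_i|\na\mu_i|^2+\fr\nu K\|\na u\|^2=\sum_i\int c_i(D_i\na\mu_i-u)\cdot\na\hat\mu_i .
\]
Thus $\mu_i$ and $u$ are bounded in $H^1$. The force is then bounded in $L^2$ up to a gradient, so $u$ is bounded in $H^2\subset L^\infty$ by steady Navier-Stokes regularity. The global De Giorgi-Nash estimate \cite[Theorems 8.16 and 8.29]{gt} for \eqref{ssmu} bounds $\mu_i$ in $C^\alpha(\bar\Omega)$. In particular $\Phi=\psi-\theta$ is bounded. For $F$ vanishing on $\pa\Omega$ one has $\|\na F\|_\infty^2\le C\|F\|_\infty\|\D F\|_\infty$ \cite[Lemma A.2]{bbh}. Applying this to $\Phi$ minus the harmonic extension of $W$ gives $\|\na\Phi\|_\infty\le C/\lambda$.

\step2 We prove \eqref{form}. Choose a partition of unity $\sum_j\eta_j^2=1$ on $\bar\Omega$, with bounded overlap and $|\na\eta_j|\le C/r$, subordinate to balls $B_r(x_j)$, $x_j\in\bar\Omega$. Let $f_j=f\eta_j$ and test \eqref{ssmu} with $f_j^2(\mu_i-\mu_i(x_j))$. The last factor is $O(r^\alpha)$ on the support, so
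\[
\|f_j\na\mu_i\|^2\le Cr^{2\alpha}\|\na f_j\|^2+C\|f_j\|^2 .
\]
We sum in $j$ and take $r$ small.

\step3 We prove \eqref{hardy}. Testing $-\ep\D(\psi-\theta)=\rho$ with $f^2\theta$ gives
\[
\ep\int f^2|\na\theta|^2+\int f^2\rho\theta=\ep\int f^2\na\psi\cdot\na\theta+2\ep\int f\theta\,\na f\cdot(\na\psi-\na\theta).
\]
Since $\theta$ is bounded and $\rho\theta\ge\kappa\rho^2$, \eqref{form} yields $\|f\na\theta\|+\lambda^{-1}\|f\rho\|\le C\|\na f\|$. The other terms follow from $\Phi=\psi-\theta$ and $\na c_i=c_i(\na\mu_i-z_i\na\Phi)$.

\step4 Let $\Sigma=\{\operatorname{dist}(x,\pa\Omega)<\lambda\}$ and $\eta=\min\{1,\operatorname{dist}(x,\pa\Omega)/\lambda\}$. We apply \eqref{hardy} to $\eta f$, and use $|\rho|+\lambda|\na\Phi|\le C$ in $\Sigma$. This bounds the left side of \eqref{trace} by $C\|f\|_{L^2(\Sigma)}+C\lambda\|\na f\|$. The trace inequality on surfaces parallel to $\pa\Omega$ gives $\|f\|_{L^2(\Sigma)}^2\le C\lambda\|f\|\|f\|_{H^1}$, and \eqref{trace} follows. Taking $f=1$, we get $\|\rho\|\le C\lambda^{1/2}$. Finally, by \eqref{hardy},
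\[
\nu\|\na u\|^2\le K\|\rho\|\,\big\||u|\na\Phi\big\|\le C\lambda^{1/2}\|\na u\|.\qedhere
\]
\end{proof}

\section{Global Stability for Dirichlet Boundary Conditions}\la{stab}

\begin{thm}\la{stable}
Let $d=2,3$ and let arbitrary (\textbf{DI}) data be given. There are $\ep_0,\kappa>0$, depending only on $\Omega$, $D_i$, $\nu$, $K$, $\gamma_i$ and $W$, such that for $\ep\le\ep_0$ the NPNS system has exactly one smooth steady solution with nonnegative concentrations, and every solution satisfies
\be
\sum_i\|c_i(t)-c_i^*\|+\|u(t)-u^*\|=O(e^{-\kappa t})\qquad\text{as }t\to\infty.
\ee
\end{thm}

We fix a steady solution and a solution with $m\le c_i\le M$, where $m,M$ are as in Lemma~\ref{mp}. Constants may now depend on $m$ and $M$. A tilde denotes the difference from the steady value, as in $\ti\rho=\rho-\rho^*$. We set $l_i=\log(c_i/c_i^*)$ and
\begin{gather}
R^2=\sum_i\|\na\ti\mu_i\|^2,\qquad G=\rho\na\Phi-\rho^*\na\Phi^*=\rho^*\na\ti\Phi+\ti\rho\na\Phi^*+\ti\rho\na\ti\Phi,\la{G}\\
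H=\sum_i\int(c_il_i-c_i+c_i^*)+\fr\ep2\|\na\ti\Phi\|^2,\qquad E=H+\fr1{2K}\|\ti u\|^2 .
\end{gather}
The first term of $H$ is comparable to $\sum_i\|\ti c_i\|^2$.

\begin{lem}\la{screen}
For small $\ep$ and almost every $t$,
\begin{gather}
\|\na\ti\Phi\|+\|\na\ti c_i\|+\lambda^{-1}\big(\|\ti\theta\|+\|\ti\rho\|\big)\le CR,\la{scr}\\
\|G\|\le C\big(\|\na\ti\Phi\|+\lambda^{-1}\|\ti\rho\|\big)\le CR,\la{Gb}
\end{gather}
and for $\chi\in H^2\cap W^{1,\infty}$,
\be
\Big|\int(\beta\na\ti\rho+G)\cdot\na\chi\Big|\le CR\big(\lambda\|\na\chi\|\|\chi\|_{H^2}\big)^{1/2}+C\lambda R\|\chi\|_{H^2}+C\lambda R^2\|\na\chi\|_\infty .
\la{test}
\ee
\end{lem}
\begin{proof}
Let $l=\log(w/w^*)=\fr12(\ti\mu_1+\ti\mu_2)\in H^1_0$. We have
\[
-\ep\D(\ti\psi-\ti\theta)=\ti\rho=2w(\sinh\theta-\sinh\theta^*)+(e^l-1)\rho^*,
\]
and the last term has norm at most $C\lambda R$ by \eqref{hardy}. Testing with $\ti\theta\in H^1_0$ gives
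\[
\ep\|\na\ti\theta\|^2+2m\|\ti\theta\|^2\le C\ep R\|\na\ti\theta\|+C\lambda R\|\ti\theta\|.
\]
Hence $\|\na\ti\theta\|+\lambda^{-1}\|\ti\theta\|\le CR$, which bounds $\ti\rho$, $\na\ti\Phi$ and $\na l_i=\na(l+z_i\ti\theta)$. For $\na\ti c_i=c_i\na l_i+(e^{l_i}-1)\na c_i^*$ we use \eqref{hardy} again. The bound \eqref{Gb} follows from \eqref{G} and \eqref{ssb}. For \eqref{test}, we integrate by parts in the term $\na\ti\rho$, apply \eqref{trace} with $f=|\na\chi|$ to the first two terms of $G$, and use $\|\ti\rho\na\ti\Phi\|_1\le C\lambda R^2$ for the third.
\end{proof}

The next proposition is a quantitative form of Theorem~\ref{stable}.

\begin{prop}\la{decay}
There are $\ep_0,\kappa>0$, independent of $u(0)$, and times $t_\ep\le C\ep\log(1/\ep)$ such that for $\ep\le\ep_0$ and $t\ge2t_\ep$,
\be
E(t)+\int_t^{t+1}\big(R^2+\|\na\ti u\|^2\big)\le C_*e^{-\kappa t}.
\ee
The constant $C_*$ depends in addition on a bound for $\|u(0)\|$, but not on $\ep$.
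\end{prop}

\begin{proof}
\step1 We derive the basic energy inequalities. The differences satisfy
\be
\pa_t\ti c_i=\div J_i,\qquad J_i=D_ic_i\na\ti\mu_i+D_i\ti c_i\na\mu_i^*-c_i\ti u-\ti c_iu^*,
\la{J}
\ee
and $H'=-\sum_i\int J_i\cdot\na\ti\mu_i$. Because $\ti c_i$ is bounded, \eqref{ssb} implies
\be
\|J_i\|\le C(1+R+\|\ti u\|),\qquad H'+\kappa R^2\le C(1+\|\ti u\|^2).
\la{H}
\ee
We combine the energy inequality for $u$ with the equation for $u^*$ in the usual way. The term $\int(\ti u\cdot\na u^*)\cdot\ti u$ is absorbed because $\|\na u^*\|$ is small, and we are left with
\be
(\|\ti u\|^2)'+\nu\|\na\ti u\|^2\le-2K\int G\cdot\ti u=-2K\sum_i\int(c_i\na\ti\mu_i+\ti c_i\na\mu_i^*)\cdot\ti u .
\la{u}
\ee
The terms $\int c_i\ti u\cdot\na\ti\mu_i$ cancel in $E'$. Also $|\ti c_i|\le|\ti s|+|\ti\rho|$, so \eqref{form} and \eqref{scr} give, for any $\delta>0$ and small $\ep$,
\[
\|\ti c_i\na\mu_i^*\|+\|\ti c_iu^*\|\le\delta R+C_\delta\|\ti s\|.
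\]
Therefore
\be
E'+\kappa\big(R^2+\|\na\ti u\|^2\big)\le C\|\ti s\|^2,\qquad E\le C\big(R^2+\|\na\ti u\|^2\big).
\la{E}
\ee

\step2 We pass through the initial layer, where $H$ may be as large as $C/\ep$. By \eqref{scr}, $H\le C+C\ep R^2$. With \eqref{H}, this gives
\[
H(t)\le C\ep^{-1}e^{-\kappa_1t/\ep}+C\Big(1+\ep\sup_{[0,t]}\|\ti u\|^2\Big)
\]
for some $\kappa_1>0$. Let $n=\lceil\kappa_1^{-1}\log(1/\ep)\rceil$, $t_\ep=n\ep$ and $U=\sup_{[0,2t_\ep]}\|\ti u\|$. Integrating \eqref{H}, we have for $0\le j<2n$
\[
\int_{j\ep}^{(j+1)\ep}R^2\le C\big(\ep^{-1}e^{-\kappa_1j}+1+\ep U^2\big).
\]
By the Cauchy-Schwarz inequality on each of these intervals, $\int_0^{2t_\ep}R\le C+Cn\lambda(1+\lambda U)$. From \eqref{u} and \eqref{Gb} we have $U\le\|\ti u(0)\|+C\int_0^{2t_\ep}R$. For small $\ep$ it follows that $U\le C(1+\|u(0)\|)$, and then $E\le C(1+\|u(0)\|^2)$ on $[t_\ep,2t_\ep]$. Since $\ti s$ is bounded, \eqref{E} now yields
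\be
E(t)+\int_t^{t+1}\big(R^2+\|\na\ti u\|^2\big)\le C+C\|u(0)\|^2e^{-\kappa t},\qquad t\ge2t_\ep .
\la{abs}
\ee
In particular $H\le C$, with $C$ independent of $u(0)$, after a time $T_0$ independent of $\ep$.

\step3 We claim that for $t\ge T_0$,
\be
(\|\ti u\|^2)'+\fr\nu2\|\na\ti u\|^2\le C\lambda^{1/2}R^2 .
\la{u2}
\ee
By \eqref{hardy} and \eqref{scr}, the first two terms of $G$ contribute at most $C\lambda R\|\na\ti u\|$ to $\int G\cdot\ti u$. The third equals $-\ep\div(\na\ti\Phi\otimes\na\ti\Phi)$ up to a gradient, so it contributes at most $C\|\ep\na\ti\Phi\|_\infty R\|\na\ti u\|$. Now $\ep\ti\Phi$ is bounded in $W^{2,6}$, and $\|\ep\na\ti\Phi\|\le\lambda\sqrt{2H}\le C\lambda$. Interpolation gives $\|\ep\na\ti\Phi\|_\infty\le C\lambda^{1/4}$, and \eqref{u2} follows from \eqref{u}.

\step4 Let $\chi\in H^1_0$ solve $-\D\chi=\ti s$. We claim that
\be
(\|\na\chi\|^2)'+D\|\ti s\|^2\le C\lambda R^2+C\|\ti u\|^2 .
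\la{chi}
\ee
Indeed, \eqref{salt} gives
\[
\tfrac12(\|\na\chi\|^2)'+D\|\ti s\|^2=-\fr D2\int(\beta\na\ti\rho+G)\cdot\na\chi+\int(s\ti u+\ti su^*)\cdot\na\chi .
\]
We have $\|\chi\|_{H^2}\le C\|\ti s\|$, and $\|\na\chi\|_\infty\le C$ because $\ti s$ is bounded. By \eqref{test} and \eqref{ssb}, the right side is at most
\[
C\big(\lambda^{1/2}R+\|\ti u\|+\lambda^{1/2}\|\ti s\|\big)\|\ti s\|+C\lambda R^2,
\]
which proves \eqref{chi}.

\step5 Let $\mathcal L=E+A_1\|\na\chi\|^2+A_2\|\ti u\|^2$. We choose $A_1$ so that \eqref{chi} absorbs the right side of \eqref{E}. We then choose $A_2$ so that \eqref{u2} absorbs the term $CA_1\|\ti u\|^2$. The remaining errors are $O(\lambda^{1/2}R^2)$, so for small $\ep$ and $t\ge T_0$,
\[
\mathcal L'+\kappa\big(R^2+\|\na\ti u\|^2\big)\le0,\qquad\mathcal L\le C\big(R^2+\|\na\ti u\|^2\big).
\]
Together with \eqref{abs}, this proves the proposition.
\end{proof}

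\begin{proof}[Proof of Theorem~\ref{stable}]
By Lemma~\ref{mp}, we may restart any solution at a time after which $\underline\gamma/2\le c_i\le2\overline\gamma$. We apply Proposition~\ref{decay} with these values of $m$ and $M$. A second steady solution would converge to the first, so the two coincide.
\end{proof}

\section{Local Electroneutrality}\la{local}

The next theorem uses no boundary conditions, no lower bound on the concentrations, and no quantitative upper bound. Only quantities controlled by the free energy enter part (i).

\begin{thm}\la{loc}
Let $d=2,3$, let $\cQ=B\times I$ be a bounded open space-time cylinder, and let $\cQ'\Subset\cQ$. Suppose that $c_i\ge0$ are bounded, that $\sqrt{c_i}\in L^2(I;H^1(B))$, that \eqref{np} and \eqref{poisson} hold in $\cQ$ with $\div u=0$, and that
\be
\sup_{t\in I}\int_B\big(\sigma+\ep|\na\Phi|^2\big)+\iint_{\cQ}\Big(\sum_ic_i|\na\mu_i|^2+|u|^3\Big)\le\Lambda .
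\la{hyp}
\ee
Then the following hold, with $C$ depending only on $\cQ$, $\cQ'$, $D_i$ and $\Lambda$.

(i) We have $c_i\le C$ in $\cQ'$ and $\|\rho\na\Phi\|_{L^2(\cQ')}\le C$.

(ii) If also $\|u\|_{L^6(\cQ)}\le\Lambda$, then there is a function $v$ such that
\be
\|v\|_{C^\vartheta(\cQ')}\le C,\qquad|c_i-v|\le C\ep^\vartheta\quad\text{in }\cQ',\qquad i=1,2,
\ee
where $\vartheta>0$ is an absolute constant. In particular $|\rho|\le C\ep^\vartheta$ in $\cQ'$.
\end{thm}

\begin{proof}
We write $V=\lambda\na\Phi$, $P=|V|^2$ and $Q_r(x,t)=B_r(x)\times(t-r^2,t)$. We shrink $\cQ$ finitely many times without further comment.

\step1 We have
\be
\iint_{\cQ}\Big(\sum_i|\na\sqrt{c_i}|^2+\sigma|\na\Phi|^2+\fr{\rho^2}\ep\Big)\le C .
\la{le}
\ee
Indeed, $\sum_ic_i|\na\mu_i|^2=4\sum_i|\na\sqrt{c_i}|^2+\sigma|\na\Phi|^2+2\na\rho\cdot\na\Phi$, and for a spatial cutoff $\eta$,
\[
2\int\eta^2\na\rho\cdot\na\Phi=\fr2\ep\int\eta^2\rho^2-4\int\eta\rho\na\eta\cdot\na\Phi\ge\fr1\ep\int\eta^2\rho^2-4\int|\na\eta|^2P .
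\]

\step2 For cylinders $Q_r\subset Q_{r'}\subset\cQ$ with the same vertex and $r'\le1$, we claim that
\be
\iint_{Q_r}P^{8/3}\le C(r'-r)^{-5}N(r'),\qquad N(r')=1+\sup_{Q_{r'}}\max_ic_i .
\la{P}
\ee
Since $V$ is a gradient, $\D V=\na\div V$. Multiplying by $\eta^2PV$ and integrating by parts gives
\[
\int\eta^2P|\na V|^2+\fr12\int\eta^2|\na P|^2=-\int\eta P\,\na\eta\cdot\na P+\int\div(\eta^2PV)\,\div V .
\]
We have $|V||\div V|=|\rho\na\Phi|$. Expanding the last term and using Young's inequality, we obtain
\[
\|\na(\eta P)\|^2\le C\|\eta\rho\na\Phi\|^2+C\|P\na\eta\|^2 .
\]
Take $\eta=\zeta^3$, with $\zeta$ a cutoff between $B_r$ and $B_{r'}$. By H\"older's and Sobolev's inequalities and \eqref{hyp},
\[
\|P\na\eta\|^2\le C(r'-r)^{-2}\|\eta P\|_6^{6/5}\|P\|_{L^1(B)}^{4/5}\le C(r'-r)^{-2}\|\na(\eta P)\|^{6/5}.
\]
Hence $\|\eta P\|_6^2\le C\|\eta\rho\na\Phi\|^2+C(r'-r)^{-5}$. We conclude by using $\|\eta P\|_{8/3}^{8/3}\le\|\eta P\|_6^2\|\eta P\|_1^{2/3}$, the bound $\rho^2\le N(r')\sigma$, and \eqref{le}.

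\step3 We prove a De Giorgi lemma for the pair $(c_1,c_2)$. Suppose that on a cylinder $Q_r$ with $r\le1$ we have $0\le c_i\le1$ and $1+\|P\|_{L^{8/3}}+\|u\|_{L^{8/3}}\le\Gamma$. Let $k\ge0$ and $0<h\le1$. Then
\begin{align}
\big|Q_r\cap\{\max_ic_i>k\}\big|\le C^{-1}\Big(\fr{rh}{\Gamma L}\Big)^{80}&\implies\max_ic_i\le k+h\ \text{ in }Q_{r/2},\la{dg1}\\
\big|Q_r\cap\{\min_ic_i<k\}\big|\le C^{-1}\Big(\fr{rh}{\Gamma L}\Big)^{80}&\implies\min_ic_i\ge k-h\ \text{ in }Q_{r/2},\la{dg2}
\end{align}
where $L=1$ in \eqref{dg1}, while $L=1+\log(1/\lambda)$ and $k\le1$ in \eqref{dg2}.

For \eqref{dg1} we use \eqref{convex} with $f=\fr12(c-k)_+^2$, for which $0\le f'\le g'\le1$ on $[0,1]$. For \eqref{dg2} we take the $C^{1,1}$ function $f$ that vanishes for $c\ge k$ and has $f''=1/\max\{c,\lambda\}$ for $c<k$. Then $|f'|\le L$, $g'\le1$, and $g'=1$ on $(\lambda,k)$. Let $y_i=(c_i-k)_+$ in the first case and $y_i=(k-c_i)_+$ in the second, and let $A=\{y_1+y_2>0\}$. In both cases
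\[
\tfrac12y_i^2\le f(c_i)\le1_A,\qquad|\na y_i|^2\le f''(c_i)|\na c_i|^2,\qquad|[f]|\le L\big(|[g]|+\lambda\big)1_A,\qquad[g]^2\le\rho[g].
\]
With $\phi=\eta^2$, the last term of \eqref{convex} therefore obeys
\[
\big|[f]\na\Phi\cdot\na\phi\big|\le\ep^{-1}\phi\rho[g]+CL^2\big(1+|\na\eta|^2\big)(1+P)1_A ,
\]
and the singular part is absorbed by the left side of \eqref{convex}.

We apply this at the levels $k\pm h(1-2^{-n})$, on the cylinders of radii $r(1+2^{-n})/2$. Let $Y_n$ be the measure of the set $A$ in the $n$-th cylinder. H\"older's inequality gives
\[
\sum_i\Big(\sup_t\|\eta y_i\|^2+\iint|\na(\eta y_i)|^2\Big)\le C4^nr^{-2}L^2\Gamma\,Y_n^{5/8}.
\]
For $d\le3$ the left side controls $\sum_i\|\eta y_i\|_{L^{10/3}}^2\ge\kappa4^{-n}h^2Y_{n+1}^{3/5}$. Thus
\[
Y_{n+1}\le\big(C16^nL^2\Gamma(rh)^{-2}\big)^{5/3}Y_n^{25/24},
\]
and $Y_n\to0$ under the stated smallness condition.

\step4 We prove (i). Let $Q_r\subset Q_{r'}$ be as in Step 2, and put $N=N(r')$ and $\varrho=(r'-r)/2$. The functions $c_i/N$ solve \eqref{np} and \eqref{poisson} with $\ep/N$ in place of $\ep$, and $P$ is then replaced by $P/N$. By \eqref{P}, Step 3 applies with $\Gamma=C\varrho^{-2}$ on every cylinder of radius $\varrho$ with vertex in $Q_r$. By \eqref{hyp}, the set where $\max_ic_i/N>1/4$ has measure at most $C/N$. We use \eqref{dg1} with $k=h=1/4$, and find that either $N\le C\varrho^{-240}$, or $c_i\le N/2$ in $Q_r$. In both cases
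\[
N(r)\le\tfrac12N(r')+C(r'-r)^{-240}.
\]
Since $N$ is finite, iteration along a suitable geometric sequence of radii bounds $c_i$. The bound on $\rho\na\Phi$ follows from \eqref{le}.

\step5 We construct $v$, assuming as we may that $\ep$ is small. By (i), \eqref{hyp} and \eqref{le}, $s$ is bounded in $L^2_tH^1_x$, $\pa_ts$ is bounded in $L^2_tH^{-1}_x$, and
\[
\|\rho\|_{L^2(\cQ)}\le C\lambda,\qquad\|\rho\na\Phi\|_{L^1(\cQ)}\le\|\rho\|_{L^1(\cQ)}^{1/2}\|\sqrt\sigma\na\Phi\|_{L^2(\cQ)}\le C\lambda^{1/2}.
\]
Let $v$ be the mollification of $s$ at scale $\delta=\lambda^{1/12}$ in space and $\delta^2$ in time. Since $|c_i-s|\le|\rho|$, we have $\|c_i-v\|_{L^2}\le C\delta$. The mollification of $\beta\na\rho+\rho\na\Phi$ is bounded by $C(\delta^{-6}\lambda+\delta^{-5}\lambda^{1/2})\le C$. By \eqref{salt}, $(\pa_t-D\D)v$ is therefore the divergence of a field bounded in $L^6$. As $6>d+2$, interior estimates for the heat equation show that $v$ is uniformly H\"older continuous, with exponent $1/6$ in the parabolic distance.

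\step6 Dividing $c_i$ and $\ep$ by a fixed constant, we may assume that $c_i\le1$. Step 3 then applies with $\Gamma=C$. Let $r=\delta^{1/50}$, and let $h=Cr^{1/6}$ bound the oscillation of $v$ on $Q_r(x,t)$. In this cylinder, the set where $|c_i-v(x,t)|>2h$ has measure at most $C\delta^2h^{-2}$. For small $\ep$ this is less than $C^{-1}(rh/\Gamma L)^{80}$, because $80+82/6<100$. By \eqref{dg1} and \eqref{dg2}, $|c_i-v(x,t)|\le3h$ in $Q_{r/2}(x,t)$. This proves (ii).
\end{proof}

We apply this first in the setting of \cite{EN}.

\begin{thm}\la{blus}
(Blocking and Uniform Selective Boundary Conditions) Let $d=2$, and consider the global strong solutions of \cite{ci} with (\textbf{BL}) or (\textbf{US}). Suppose that $c_i(0)\ge0$ and
\be
\|c_i(0)\|+\|u(0)\|\le M,\qquad\|\rho(0)\|_{H^{-1}}\le M\sqrt\ep .
\la{prep}
\ee
Then for every $T>0$ and $\Omega'\Subset\Omega$ there is $C$, independent of $\ep$, such that
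\be
\sup_{t\ge T}\sup_{x\in\Omega'}|\rho(x,t)|\le C\ep^\vartheta .
\ee
\end{thm}

\begin{proof}
Let $\Phi_W$ be the harmonic extension of $W$, and set $\bar\mu_i=0$ for a blocked species. The free energy
\[
\mathcal F=\sum_i\int c_i(\log c_i-1+z_i\Phi_W-\bar\mu_i)+\fr\ep2\|\na(\Phi-\Phi_W)\|^2+\fr1{2K}\|u\|^2
\]
satisfies $\mathcal F'=-\sum_iD_i\int c_i|\na\mu_i|^2-\fr\nu K\|\na u\|^2$ \cite{ci}, and $\mathcal F(0)\le C$ by \eqref{prep}. Hence \eqref{hyp} holds uniformly on time intervals of unit length, and by Theorem~\ref{loc}(i) the force $\rho\na\Phi$ is locally bounded in $L^2_{t,x}$.

Let $\omega=\operatorname{curl}u$ and $y=\|\eta\omega\|^2$, where $\eta$ is a space-time cutoff. The vorticity equation gives
\[
y'+\nu\|\na(\eta\omega)\|^2\le C\|\omega\|^2+C\|\rho\na\Phi\|_{L^2(\operatorname{supp}\eta)}^2+C\|u\|_4\|\omega\|\|\eta\omega\|_4 .
\]
By Ladyzhenskaya's inequality and $\|u\|\le C$, the last term is at most $\nu\|\na(\eta\omega)\|^2+C\|\omega\|^2y^{1/3}$. Since $\int\|\omega\|^2dt\le C$, $y$ is bounded. Thus $u$ is locally bounded in $L^\infty_tH^1_x\subset L^6_{t,x}$, and Theorem~\ref{loc}(ii) applies.
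\end{proof}

\section{The Optimal Rate, Uniformly in Time}\la{unif}

\begin{thm}\la{main}
(Dirichlet Boundary Conditions) Let arbitrary (\textbf{DI}) data and constants $0<m\le M$ be given. If $d=2$, let $T>0$ be arbitrary. If $d=3$, let $T$ be sufficiently large, depending only on $\Omega$, $D_i$, $\nu$, $K$, $\gamma_i$, $W$, $m$ and $M$. For every $\Omega'\Subset\Omega$ there is $C$ such that, for all $0<\ep\le1$, every solution with
\be
m\le c_i(0)\le M,\qquad\|u(0)\|\le M
\ee
satisfies
\be
\sup_{t\ge T}\sup_{x\in\Omega'}|\rho(x,t)|\le C\ep,\qquad\quad\sup_{t\ge T}\|\rho(t)\|\le C\ep^{1/4}.
\ee
\end{thm}

\begin{proof}
We may assume that $m\le\underline\gamma$ and $M\ge\overline\gamma$. By Lemma~\ref{mp}, $\rho$ is bounded, so it suffices to consider small $\ep$. We keep the notation of Section~\ref{stab}.

\step1 There is $T_1$ such that
\be
\|\na u(t)\|^2+\int_t^{t+1}R^2\le C,\qquad t\ge T_1,
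\la{T1}
\ee
and $T_1>0$ can be chosen arbitrarily when $d=2$.

The integral is bounded by Proposition~\ref{decay}. By \eqref{force}, the force is $O(1+R)$ in $L^2$ up to a gradient. In 2D, \eqref{T1} follows from the enstrophy inequality and the uniform Gr\"onwall lemma \cite{cf}. In 3D, as long as $u$ is a strong solution, \eqref{ssb} and \eqref{Gb} imply that $y=\|\na\ti u\|^2$ satisfies
\[
y'\le C(y^3+y+R^2).
\]
Given $\delta>0$, Proposition~\ref{decay} gives $\int_{t-2}^t(y+R^2)\le\delta$ for $t\ge T_1(\delta)$. Choose a time in $(t-2,t-1)$ at which $y\le\delta$ and from which the energy inequality holds. The strong solution starting there coincides with $u$ by weak-strong uniqueness, and it satisfies $y\le C\delta$ as long as $y\le1$. For small $\delta$ it therefore continues up to time $t$, which proves \eqref{T1}.

Each of the remaining steps increases $T_1$ by an arbitrarily small amount independent of $\ep$. We keep the same name for it.

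\step2 We show that a regularization of $\ti s$ is much smoother than the dissipation alone would indicate. Let $\delta\in(0,1)$ and $L\ge1/\delta$ be parameters, on which the constants in this step do not depend. Set
\[
h=L\ep,\qquad\tau_0=\delta h,\qquad b(t)=\fr1h\int_{t-h}^t(1+R^2).
\]
Fix $\tau\in[2h,1]$ and $t\ge T_1+h+5\tau$, and let $B^2=\sup_{[t-5\tau,t]}b$. Let $S(t)=e^{tD\D}$ be the Dirichlet heat semigroup, and let $v(t')=S(2\tau_0)\ti s(t')$. We claim that
\be
Y:=\sup_{t-2h\le t'\le t}\|\na v(t')\|\le C\delta^{-1/2}\big((\delta L)^{-1/4}+\tau^{1/4}\big)B+C\tau^{-1/2}.
\la{Y}
\ee

Put $\tau_j=(3/2)^j\tau_0$, $t_0=t'$ and $t_{j+1}=t_j-\tau_j$. Let $J$ be the first index with $\tau_J\ge\tau$, so that $t_J\ge t-4\tau$. We have the telescoping sum
\be
v(t')=S(2\tau_J)\ti s(t_J)+\sum_{j<J}S(\tau_j)e_j,\qquad e_j=S(\tau_j)\ti s(t_j)-S(2\tau_j)\ti s(t_{j+1}),
\la{tele}
\ee
and $\|e_j\|_\infty\le C$. For $t''\in[t_{j+1},t_j]$ let $\chi=S(\tau_j+t_j-t'')e_j$. Testing the equation for $\ti s$ with $\chi$ gives
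\[
\|e_j\|^2=-\int_{t_{j+1}}^{t_j}\!\int_\Omega\Big(\fr D2(\beta\na\ti\rho+G)\cdot\na\chi+(\ti u\cdot\na s^*+u\cdot\na\ti s)\chi\Big).
\]
The standard semigroup bounds are
\[
\|\chi\|+\tau_j^{1/4}\|\chi\|_3+\tau_j^{1/2}\|\na\chi\|+\tau_j\|\chi\|_{H^2}\le C\|e_j\|,\qquad\|\na\chi\|_\infty\le C\tau_j^{-1/2}.
\]
By \eqref{hardy}, \eqref{scr} and \eqref{T1}, we have $\|\ti u\cdot\na s^*\|\le C$ and $\|u\cdot\na\ti s\|_{3/2}\le CR$. Using \eqref{test} and $\tau_j\ge\ep$, we bound the spatial integral by
\[
C(1+R)\big(\lambda^{1/2}\tau_j^{-3/4}+\tau_j^{-1/4}\big)\|e_j\|+C\lambda\tau_j^{-1/2}R^2 .
\]
Covering $[t_{j+1},t_j]$ by intervals of length $h$ shows that $\int_{t_{j+1}}^{t_j}(1+R^2)\le2\delta^{-1}B^2\tau_j$. It follows that
\[
\|\na S(\tau_j)e_j\|\le C\tau_j^{-1/2}\|e_j\|\le C\delta^{-1/2}B\big((\ep/\tau_j)^{1/4}+\tau_j^{1/4}\big).
\]
Summing the two geometric series in \eqref{tele} proves \eqref{Y}.

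\step3 We prove that the field is bounded at every time:
\be
\|\na\ti\Phi(t)\|+\lambda^{-1}\|\ti\rho(t)\|\le C,\qquad t\ge T_1 .
\la{field}
\ee

With the notation of Step 2, let $\zeta$ be the logarithm of the projection of $1+v(t)/s^*$ onto the interval $[m/M,M/m]$. This is a bounded function in $H^1_0$, frozen in time, and $\|\na\zeta\|\le CY$ by \eqref{hardy}. The ratio $s/s^*$ lies in the same interval, and lies between $e^{l_1}$ and $e^{l_2}$. Therefore
\be
|l_i-\zeta|\le2|\ti\theta|+C|\ti s-v(t)|.
\la{zeta}
\ee
Let $H_\zeta$ be the functional $H$ with $c_i^*$ replaced by $c_i^*e^\zeta$ in its first term. It is comparable to $\sum_i\|l_i-\zeta\|^2+\ep\|\na\ti\Phi\|^2$, and it equals $H-\int\sigma\zeta$ plus a constant. By \eqref{J} and \eqref{H},
\be
H_\zeta'+\kappa R^2\le C(1+Y^2).
\la{Hz}
\ee
For $t'\in[t-2h,t]$, \eqref{scr} gives $\|\ti s(t')-v(t')\|^2\le C\tau_0R(t')^2$. By \eqref{J} and \eqref{H} again,
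\[
\|v(t')-v(t)\|^2\le CY\|\ti s(t')-\ti s(t)\|_{H^{-1}}\le ChBY .
\]
With \eqref{zeta} and \eqref{scr}, these bounds imply $H_\zeta(t')\le C(\tau_0+\ep)R(t')^2+ChBY$. We integrate \eqref{Hz} from $t'$ to $t$ and average over $t'\in[t-2h,t-h]$. The result is
\[
h^{-1}H_\zeta(t)+b(t)\le C(\delta+L^{-1})B^2+C(1+BY+Y^2),
\]
with $C$ independent of $\delta$, $L$ and $\tau$. In view of \eqref{Y}, we can fix $\delta$ small, and then $L$ large and $\bar\tau$ small, so that
\be
h^{-1}H_\zeta(t)+b(t)\le\tfrac14B^2+C\tau^{-1}\qquad\text{for }2h\le\tau\le\bar\tau .
\la{iter}
\ee

Let $\bar b(t)=\sup_{t'\ge t}b(t')$. By \eqref{T1}, $\bar b(T_1+h)\le C/h$, and \eqref{iter} gives
\[
\bar b(t+5\tau)\le\tfrac14\bar b(t)+C\tau^{-1},\qquad t\ge T_1+h .
\]
Fix $\tau\le\bar\tau$ independent of $\ep$. We iterate this inequality backward in time with the steps $2^{-n}\tau$, $0\le n\le n_0$, where $2^{-n_0}\tau\in[2h,4h)$. This yields
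\[
\bar b(T_1+h+10\tau)\le C\sum_{n\le n_0}4^{-n}\fr{2^n}\tau+\fr{C4^{-n_0}}h\le\fr C\tau .
\]
After increasing $T_1$, we thus have $B\le C$. Then $Y\le C$ by \eqref{Y}, and $H_\zeta(t)\le C\ep$ by \eqref{iter}. This bounds $\na\ti\Phi$. The bound for $\ti\rho$ follows from \eqref{hardy} and the identity
\[
\ti\rho=\sum_iz_i(c_i-c_i^*e^\zeta)+(e^\zeta-1)\rho^* .
\]

The $L^2$ estimate of the theorem follows from \eqref{field} and \eqref{ssb}. Moreover, \eqref{hardy} with $f$ a cutoff shows that
\be
\sup_{t\ge T_1}\|\na\Phi(t)\|_{L^2(\Omega'')}\le C_{\Omega''},\qquad\Omega''\Subset\Omega .
\la{fieldloc}
\ee

\step4 We have $\|u(t)\|_{W^{1,11/2}}+\|u(t)\|_\infty\le C$ for $t\ge T_1$.

Indeed, by \eqref{Gb}, \eqref{field} and \eqref{ssb}, the force is bounded in $L^\infty_tL^2_x$ up to a gradient. We use Duhamel's formula for the Stokes semigroup twice. By \eqref{T1}, $u\cdot\na u$ is bounded in $L^{3/2}$, so $u$ is bounded in $H^{5/4}$. Then $u\cdot\na u$ is bounded in $L^2$, so $u$ is bounded in $H^\gamma$ for every $\gamma<2$.

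\step5 We record a linear estimate. Let $a\in[m,M]$ be constant, let $1<p<\infty$ and $k\in\{-1,0,1\}$, and let $\|\cdot\|_{k,p}$ be the norm of $L^p(\mathbb R;W^{k,p}(\mathbb R^d))$. If $y_1,y_2$ have compact support and
\be
D_i^{-1}\pa_ty_i-\D y_i+z_i\fr a\ep(y_1-y_2)=f_i,\qquad i=1,2,
\la{lin}
\ee
then, uniformly in $\ep$ and $a$,
\be
\ep^{-1}\|y_1-y_2\|_{k,p}+\sum_i\big(\|\pa_ty_i\|_{k,p}+\|\na^2y_i\|_{k,p}\big)\le C\sum_i\|f_i\|_{k,p}.
\la{mr}
\ee
Indeed, with $\alpha_j=\mathrm i\xi_0/D_j+|\xi|^2$, the space-time Fourier transform gives
\[
\fr{\hat y_1-\hat y_2}\ep=\fr{\alpha_1^{-1}\hat f_1-\alpha_2^{-1}\hat f_2}{\ep+a(\alpha_1^{-1}+\alpha_2^{-1})}.
\]
The three terms of the denominator lie in one closed quadrant, so its modulus is at least $\kappa(|\xi_0|+|\xi|^2)^{-1}$. Its derivatives do not involve $\ep$. The Marcinkiewicz multiplier theorem therefore bounds the first term of \eqref{mr}. Maximal regularity for the heat equation bounds the others.

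\step6 We prove interior bounds for the derivatives of $c_i$. The hypotheses of Theorem~\ref{loc}(ii) hold by \eqref{T1}, \eqref{field} and \eqref{ssb}. So, given $\delta>0$, for small $\ep$ each point of $\Omega'\times[T,\infty)$ is the center of a cylinder, of size independent of $\ep$ and of the point, in which $|c_i-a|\le\delta$ for a constant $a\in[m,M]$. All norms below are taken on a finite sequence of shrinking concentric cylinders. For a cutoff $\eta$, the functions $y_i=\eta(c_i-a)$ solve \eqref{lin}, with $y_1-y_2=\eta\rho$ and
\[
f_i=z_i\eta\div\big((c_i-a)\na\Phi\big)-\big(D_i^{-1}\eta u+2\na\eta\big)\cdot\na c_i+\big(D_i^{-1}\pa_t\eta-\D\eta\big)(c_i-a).
\]
We use \eqref{mr} four times. We choose $\delta$ small in terms of the constants in these four applications, which do not depend on $\eta$. The terms that we absorb are finite for each fixed $\ep$.

First let $k=-1$, $p\ge6$ and $1/q=1/p+1/3$. Writing $f_i$ in divergence form and using the local embedding $L^q\subset W^{-1,p}$, we get
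\[
\|f_i\|_{-1,p}\le C\delta\|\eta\na\Phi\|_{0,p}+C_\eta\big(1+\|\na\Phi\|_{L^p_tL^q_x}\big).
\]
The field $\eta\na\Phi$ has divergence $-\eta\rho/\ep+\na\eta\cdot\na\Phi$ and curl $\na\eta\wedge\na\Phi$, so
\[
\|\eta\na\Phi\|_{0,p}\le C\|\eta\rho/\ep\|_{-1,p}+C_\eta\|\na\Phi\|_{L^p_tL^q_x}.
\]
By \eqref{mr}, a bound for $\na\Phi$ in $L^p_tL^q_x$ thus implies bounds for $\na\Phi$ and $\na c_i$ in $L^p_{t,x}$. We apply this with $(p,q)=(6,2)$, using \eqref{fieldloc}. Since $L^\infty_tL^2_x\cap L^6_{t,x}\subset L^{18}_tL^{18/7}_x$, we can apply it again with $p=18$. Hence $\na\Phi$ and $\na c_i$ are bounded in $L^{18}_{t,x}$.

Next we write
\be
\eta\div\big((c_i-a)\na\Phi\big)=\eta\na c_i\cdot\na\Phi-(c_i-a)\eta\rho/\ep
\la{split}
\ee
and take $k=0$, $p=9$. The last term of \eqref{split} is absorbed, and the rest of $f_i$ is bounded in $L^9$. Thus $\pa_tc_i$, $\na^2c_i$ and $\rho/\ep$ are bounded in $L^9$, and so is $\na^2\Phi$. Since $9>d+2$, $\na c_i$ is bounded by the parabolic embedding theorem \cite[Lemma II.3.3]{lsu}.

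Finally we take $k=1$, $p=11/2$. The term $(c_i-a)\na(\eta\rho/\ep)$ in $\na f_i$ is absorbed. The products $\na^2c_i\na\Phi$, $\na c_i\na^2\Phi$ and $\na c_i\,\rho/\ep$ are bounded in $L^6$, and $\na u\na c_i$ is bounded in $L^{11/2}$ by Step 4. The remaining terms are bounded in $L^9$. Since $11/2>d+2$, the same embedding gives
\be
\|\na c_i\|_{L^\infty}+\|\na^2c_i\|_{L^\infty}+\|\na\rho/\ep\|_{L^{11/2}}\le C .
\la{C2}
\ee

\step7 Let $\sigma_D=D_1c_1+D_2c_2\ge\kappa$. The charge density satisfies
\[
\pa_t\rho+\fr{\sigma_D}\ep\rho=D_1\D c_1-D_2\D c_2-u\cdot\na\rho+\na\sigma_D\cdot\na\Phi .
\]
By \eqref{C2} and Step 4, the right side is bounded by $C(1+|\na\Phi|)$. We integrate this ordinary differential equation at each $x$, over a time interval of fixed length. By Minkowski's inequality we obtain, on shrinking cylinders,
\be
\|\rho/\ep\|_{L^\infty_tL^q_x}\le C\big(1+\|\na\Phi\|_{L^\infty_tL^q_x}\big),\qquad2\le q\le\infty .
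\la{ode}
\ee
We start from \eqref{fieldloc}, and alternate \eqref{ode} with interior estimates for $-\D\Phi=\rho/\ep$. This bounds $\na\Phi$ in $L^\infty_tL^6_x$, and then in $L^\infty_{t,x}$. Now \eqref{ode} with $q=\infty$ gives $|\rho|\le C\ep$.
\end{proof}

\begin{rem}
The size of $T$ in three dimensions matters only in Step 1. If the term $u\cdot\na u$ is omitted from \eqref{ns}, as in \cite{lee}, the same proofs apply and $T>0$ is arbitrary in both dimensions.
\end{rem}

We conclude by computing the leading term of the charge density. Let $w_0$ and $\Phi_0$ solve
\be
\begin{aligned}
\D w_0&=0\ \text{ in }\Omega,&\qquad {w_0}_{|\pa\Omega}&=\sqrt{\gamma_1\gamma_2},\\
\div(w_0\na\Phi_0)&=0\ \text{ in }\Omega,&\qquad{\Phi_0}_{|\pa\Omega}&=W+\tfrac12\log(\gamma_1/\gamma_2).
\end{aligned}
\la{limit}
\ee

\begin{thm}\la{profile}
Let $d=2,3$. For arbitrary (\textbf{DI}) data, any family of solutions indexed by $\ep$, and every $\Omega'\Subset\Omega$,
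\be
\lim_{\ep\to0}\lim_{t\to\infty}\sup_{x\in\Omega'}\Big|\fr{\rho(x,t)}\ep-\fr{\na w_0\cdot\na\Phi_0}{w_0}(x)\Big|=0 .
\ee
Neither power of $\ep$ in Theorem~\ref{main} can be improved.
\end{thm}

\begin{proof}
By Lemma~\ref{mp}, Theorem~\ref{stable} and \eqref{ssb}, each solution eventually satisfies the hypotheses of Theorem~\ref{main}, with $m$ and $M$ independent of the solution and of $\ep$. By \eqref{C2}, the convergence $\rho(t)\to\rho^*$ is therefore locally uniform.

It remains to find the limit of $\rho^*/\ep$. By \eqref{ssb}, along a subsequence, $\mu_i^*\to\mu_i^0$ uniformly and weakly in $H^1$, while $\rho^*$, $\theta^*$ and $u^*$ tend to zero in $L^2$. Hence, in $L^2$,
\[
c_i^*\to w_0:=e^{(\mu_1^0+\mu_2^0)/2},\qquad\Phi^*\to\Phi_0:=\tfrac12(\mu_1^0-\mu_2^0).
\]
Passing to the limit in \eqref{ssmu} gives $\div(w_0\na\mu_i^0)=0$. The sum and the difference of these equations are \eqref{limit}, so the limit does not depend on the subsequence. Therefore
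\[
\rho^*/\ep=-\D\Phi^*\to-\D\Phi_0=\na w_0\cdot\na\Phi_0/w_0
\]
in distributions. Theorem~\ref{main} and \eqref{C2} apply to the steady solution and bound $\rho^*/\ep$ in $W^{1,11/2}_{loc}$, so the convergence is locally uniform.

If $\gamma_1=\gamma_2=e^W$ with $W$ not constant, then $\Phi_0=\log w_0$, and the limit is $|\na\log w_0|^2\not\equiv0$. Thus the interior rate $\ep$ is attained. If $\gamma_1\not\equiv\gamma_2$, then $\theta^*=\psi^*-\Phi^*$ is bounded away from zero on a fixed open part of $\pa\Omega$. By \eqref{ssb}, it remains so within distance $\kappa\lambda$ of that part. Hence $\|\rho^*\|\ge\kappa\ep^{1/4}$, and the rate in $L^2$ is attained as well.
\end{proof}

\end{document}
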